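\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}

\title{Hadronic currents for TAUOLA: a convex fit to the experimental data with a unique solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determination of hadronic currents for the simulation of $\tau$ decays is studied for $e^+e^-$ data with unpolarized beams and undetected neutrinos. Three results are proved.
(i) The simultaneous fit of all channels with weighted, tagged events can be made convex without creating false solutions. For any finite set of analytic basis currents that are not all parallel, and for almost all values of their coefficients, the true current is the only exact solution. The error of the fit is at most linear in the error of the data. The detector has to satisfy a rank condition on simulated histograms.
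(ii) All sixteen structure functions of every channel follow from explicit linear moments of visible momenta. This includes the three that drop out of single-$\tau$ distributions averaged over the $\tau$ direction. One tag particle from the second $\tau$, which may be a lepton, is enough.
(iii) Without a tag only nine combinations are seen. Positivity restores the other seven below an explicit threshold on the scalar part of the current, and fails to do so above it.

The work is analytical. No fit or simulation is reported.
\end{abstract}

\begin{keyword}
tau lepton \sep hadronic currents \sep structure functions \sep convex fit \sep Monte Carlo \sep TAUOLA
\end{keyword}
\end{frontmatter}

\section{Introduction}

The {\tt TAUOLA} library \cite{tauola} describes each semileptonic $\tau$ decay by a hadronic current, which in the end has to be taken from data. W\c{a}s \cite{was} reported currents from Resonance Chiral Lagrangians for more than 88\% of the hadronic width, together with event weights that allow a current to be changed after the detector simulation; see also \cite{rchl}. Because the channels contaminate each other, that paper argued for fitting all of them in one step. It left open how the errors of such a fit can be controlled.

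The three-pion current was later fitted to BaBar spectra \cite{nugent}, and the exchange of currents in the program was made easier \cite{bbb}. In {\tt Hammer} \cite{hammer}, simulated histograms are stored as tensors in the model parameters. The most detailed study of a $\tau$ current known to us is the Belle partial-wave analysis of $55\times10^6$ three-pion candidates \cite{belle}, which uses the basis of \cite{krinner}. Whenever a current is fitted, the rate is nonlinear in the parameters. We know of no theorem that excludes false maxima or a second solution for $\tau$ decays. For photoproduction, ambiguities have been examined for particular sets of waves \cite{jpac}.

The model-independent alternative is given by the sixteen structure functions of K\"uhn and Mirkes \cite{km}. Three of them disappear when the unknown $\tau$ direction is integrated out. CLEO inferred these for three pions by a nonlinear fit of one current in each Dalitz bin \cite{cleo}. For two mesons the same reasoning leaves a sign undetermined \cite{estrada}.

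We show that the one-step fit can be made convex and that its solution is then unique and stable, for any number of hadrons. Fitting a positive matrix in place of amplitudes is an old device of partial-wave analysis \cite{hansen}. That positivity can force this matrix to have rank one is known from phase retrieval with random measurements \cite{phaselift}. The closest mathematical result is due to Jaganathan and Hassibi \cite{jh}; see also \cite{vpr}. They recover almost every pair of coprime polynomials from the complete $2\times2$ matrix of their products by a semidefinite program. For $\tau$ decays three further steps are needed. The basis consists of general analytic functions, for which coprimality is not available. The matrix of products must be obtained from events with missing neutrinos. Finally, in an untagged analysis only part of that matrix is measured.

The plan is the following. Section 2 defines the fit and states the main theorem. Section 3 derives the moments for tagged events, and Section 4 treats untagged ones. Section 5 proves the main theorem. Section 6 discusses the detector, and Section 7 gives a summary.

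\section{Weights in {\tt TAUOLA} and the convex fit}

We assume the $V-A$ coupling and a massless neutrino. Let $m$ be the $\tau$ mass, $Q$ the total hadronic four-momentum, and $r=Q^2/m^2\in(0,1)$. The hadron momenta in their rest frame, taken up to rotations, are denoted by $\xi$. For three mesons $\xi$ consists of $Q^2$ and two Dalitz variables.

In axes attached to the hadrons\footnote{With fewer than three hadrons the axes are completed at random. Identical particles are labelled at random.} the current is a column $J(\xi)=(S,\bm J)\in\mathbb C^4$, and the hadronic tensor is $H=JJ^\dagger$. Orthogonality and positivity always refer to the Euclidean product of $\mathbb C^4$, and ``positive'' means positive semidefinite. We write any Hermitian $H$ as
\begin{equation}
H_{00}=Z,\qquad H_{i0}=X_i+iY_i,\qquad H_{ij}=g\,\delta_{ij}+T_{ij}-i\epsilon_{ijk}A_k ,
\label{dec}
\end{equation}
with $T$ real, symmetric and traceless. These are the sixteen structure functions. For $H=JJ^\dagger$ one has $\bm X+i\bm Y=S^*\bm J$ and $\bm A=\re\bm J\times\im\bm J$. The decay of an unpolarized $\tau$ depends only on the nine functions
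\begin{equation}
Z+(1+2r)g,\qquad \bm X+r\bm A,\qquad T .
\label{nine}
\end{equation}

A \emph{block} is a decay channel, or an interval of $Q^2$ in a channel. Its model is a linear space $V$ of currents $J=\sum_{a=1}^d c_aJ_a$ with complex $c_a$. Partial-wave expansions have this form, and resonance chiral currents with fixed propagators lie in such a space. We assume that the $J_a$ are real-analytic and linearly independent on some connected open region $U$ of $\xi$. The region may be small, so thresholds can be avoided.

We replace $cc^\dagger$ by an arbitrary positive $d\times d$ matrix $\rho$, so that $H=\sum\rho_{ab}J_aJ_b^\dagger$. The second $\tau$ is taken to decay through a known matrix element. For each generated event the squared matrix element, spin correlations included, is then $\tr(\rho L)$ with a positive $L$. The weight of \cite{was} becomes $\tr(\rho L)/\tr(\rho_0L)$, where $\rho_0$ is used in the generation.\footnote{For $\rho_0=\mathbf 1/d$ no weight exceeds $d\tr\rho$. In a basis orthonormal with respect to the width, this is the sampling rule known from least-squares approximation \cite{cm}.} Summing the weights in $B$ detector-level bins gives the expected contents per unit luminosity,
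\begin{equation}
\nu_b=\beta_b+\sum_{\rm blocks}\tr(\rho L_b),\qquad b=1,\dots,B .
\end{equation}
Here $\beta_b\geq 0$ is a known background. The matrices $L_b$ contain acceptance, resolution and cross-feed, and are computed once. For counts $N_b$ and luminosity $\mathcal L$, the fit minimizes
\begin{equation}
F=\sum_b\Big[\mathcal L\nu_b-N_b+N_b\ln\frac{N_b}{\mathcal L\nu_b}\Big]
\label{fit}
\end{equation}
over positive $\rho$ in all blocks. This problem is convex, so every local minimum is global. However, it has $d^2$ real parameters per block instead of $2d-1$, and one might expect many false solutions.

Three definitions are needed to exclude them.

The bins \emph{resolve} a set of structure functions if every Hermitian variation of the matrices $\rho$ that leaves all $\nu_b$ unchanged also leaves those functions unchanged almost everywhere. This is a linear property of the simulation, independent of the true currents.

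A current $J\neq0$ in $V$ is \emph{rigid} if its constant multiples are the only $K\in V$ with $K\wedge J=0$ on $U$. Here $(K\wedge J)_{\mu\nu}=K_\mu J_\nu-K_\nu J_\mu$, which vanishes where the two currents are parallel.

Finally, at a point where $\bm A\ne0$ we put
\begin{equation}
\Theta=\inf_{x>0}\Theta_{\bm\alpha},\qquad
\Theta_{\bm\alpha}=|\bm\alpha|^2+r\,\frac{|\bm\alpha\times\bm J|^2}{\bm\alpha\cdot\bm A},\qquad
\bm\alpha=\frac{\bm Y\times\bm A}{|\bm A|^2}+x\,\frac{\bm A}{|\bm A|}.
\label{theta}
\end{equation}
This number measures the scalar part of the current. It is zero for $S=0$.

\begin{theorem}\label{main}
Let the true bin contents $\nu^*$ come from a current $J=\sum c_aJ_a$ in one block and from arbitrary positive matrices in the others.

(a) Unless all currents of $V$ are parallel on $U$, the current $J$ is rigid for every $c$ outside a proper algebraic subset of $\mathbb C^d$.

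(b) Let $J$ be rigid. Suppose either that the bins resolve the sixteen functions of the block, or that they resolve the nine functions (\ref{nine}) and there is a point of $U$ with $\bm A\neq0$ and $\Theta<1+2r$. Then there is a constant $C$ such that, for all positive trial matrices in all blocks, the matrix of this block obeys
\begin{equation}
\|\rho-cc^\dagger\|\le C\,\|\nu-\nu^*\| .
\label{lip}
\end{equation}
In particular, $cc^\dagger$ is the only exact solution.

(c) Under the assumptions of (b), with Poisson counts, any minimizer $\hat\rho$ of (\ref{fit}) satisfies $\|\hat\rho-cc^\dagger\|=O(\mathcal L^{-1/2})$ in probability.
\end{theorem}

The leading eigenvalue and eigenvector of $\hat\rho$ then give $c$ to the same order, up to its unobservable overall phase.

\section{Sixteen structure functions from tagged events}

We first write the decay distribution of \cite{km} in vector form. In the hadronic rest frame the $\tau^-$ and its neutrino move in the same direction $\bm n$, and $(E_\tau-p_\tau)/(E_\tau+p_\tau)=r$. Take right-handed axes $(1,2,\bm n)$, and let $\zeta_\pm$ be the components of the $\tau$ spinor along $\bm n$. The left-handed part of its Dirac spinor is proportional to $(\sqrt r\,\zeta_+,\zeta_-)$. The vertex is $S+\bm\sigma\cdot\bm J$, and the neutrino selects the lower component. Up to a factor depending on $Q^2$, the amplitude is therefore
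\[
a\zeta_-+b\zeta_+,\qquad a=S-\bm n\cdot\bm J,\qquad b=\sqrt r\,(J_1+iJ_2).
\]
For polarization $\bm s$ its square is $(\omega+\bm s\cdot\bm W)/2$, where $\omega=|a|^2+|b|^2$, $\bm n\cdot\bm W=|b|^2-|a|^2$ and $W_1+iW_2=2ba^*$. Inserting (\ref{dec}) gives
\begin{align}
\omega&=Z+(1+2r)g-2\bm n\cdot(\bm X+r\bm A)+(1-r)\,\bm n\cdot T\bm n,\label{om}\\
\bm n\cdot\bm W&=-Z-(1-2r)g+2\bm n\cdot(\bm X-r\bm A)-(1+r)\,\bm n\cdot T\bm n,\label{wl}\\
\bm W_\perp&=2\sqrt r\,\big[(\bm X-\bm A-T\bm n)_\perp+\bm n\times\bm Y\big],\label{wt}
\end{align}
where $\perp$ is taken with respect to $\bm n$. By linearity these formulae also hold when $H$ is a sum over unobserved helicities. The ratio $\bm W/\omega$ is the polarimetric vector, so the generator needs nothing beyond $H$.

Spin correlations in $\tau$ pairs \cite{tsai} give access to $\bm W$. They have been used with specific models of the current, for example in \cite{cleocp}. We use moments that are \emph{linear} in the momentum of a tag particle. For these, all undetected momenta can be integrated out in closed form.

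Consider $e^+e^-\to\gamma^*\to\tau^+\tau^-$ at Born level. The $\tau^-$ moves along $\bm z$ with velocity $v>0$ and Lorentz factor $\gamma$. A virtual photon with polarization $\bm\epsilon$ produces the spin-triplet state with polarization vector $(\epsilon_x,\epsilon_y,\epsilon_z/\gamma)$. Our observables do not involve the beam direction, so we may average over it. The triplet states with projections $+1,-1,0$ then have weights $1,1,\gamma^{-2}$. Each $\tau$ is unpolarized, and the correlation matrix is
\[
\mathsf C={\rm diag}(C_T,C_T,C_L),\qquad C_T=\frac1{2\gamma^2+1},\qquad C_L=\frac{2\gamma^2-1}{2\gamma^2+1}.
\]

The tag is one visible particle from the $\tau^+$. In the rest frame of a $\tau^+$ with polarization $\bm s_+$, rotational invariance makes its mean energy a constant $\bar k$ and its mean momentum $\kappa\bm s_+$. We need $\kappa\ne0$. For a pion of momentum $k^*$, $\kappa=-k^*/3$. For a massless lepton the Michel distribution gives $\bar k=7m/20$ and $\kappa=m/20$.

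Let $\theta$ be the angle between $\bm z$ and the hadronic momentum in the $\tau^-$ rest frame. It is measured through the hadronic energy in the centre-of-mass (CM) frame, $\gamma m[1+r+v(1-r)\cos\theta]/2$. Let $\bm\ell$ be the direction of motion of the CM frame and $\bm k$ the tag momentum, both taken in the hadronic rest frame and in the axes attached to the hadrons. With $E_k$ the CM energy of the tag, put
\[
\varepsilon=\frac{\gamma\bar k-E_k}{\gamma v\kappa C_L}.
\]
Define also $\psi,\chi\in[0,\pi]$ by
\[
\tan\psi=\frac{2\sqrt r\,v\sin\theta}{1-r+v(1+r)\cos\theta},\qquad
\tan\chi=\frac{(1-r)\sin\theta}{\gamma\,[(1-r)\cos\theta+v(1+r)]}.
\]
We write $\av O$ for the density of events in $(\xi,\cos\theta)$, weighted with $O$ and divided by the known normalization and phase-space factor.

\begin{theorem}\label{tag}
For every hadronic channel,
\begin{align}
\av1&=Z+(1+2r)g,\label{m1}\\
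\av{\bm\ell}&=-\tfrac23\cos\psi\,(\bm X+r\bm A),\label{m2}\\
\av{\ell_i\ell_j-\tfrac13\delta_{ij}}&=\tfrac2{15}(1-r)P_2(\cos\psi)\,T_{ij},\label{m3}\\
\av\varepsilon&=\cos\theta\,[Z+(1-2r)g],\label{m4}\\
\av{\varepsilon\bm\ell}&=-\tfrac23\big[\cos\theta\cos\psi\,(\bm X-r\bm A)+\sqrt r\sin\theta\sin\psi\,(\bm X-\bm A)\big],\label{m5}\\
\av{\bm\ell\times\bm k}&=-\tfrac23\kappa\sqrt r\,\big[C_T(\cos\theta\cos\chi+\cos\psi)+\gamma C_L\sin\theta\sin\chi\big]\,\bm Y.\label{m6}
\end{align}
For each $\theta<\pi/2$ with $P_2(\cos\psi)\ne0$, these equations determine all sixteen structure functions.
\end{theorem}

\begin{proof}
Choose axes in which $\bm n=-(\sin\theta,0,\cos\theta)$, and let $\bm e=(\cos\theta,0,-\sin\theta)$. Then $\bm z=-\cos\theta\,\bm n-\sin\theta\,\bm e$. In the $\tau^-$ frame the CM frame has four-velocity $(\gamma,-\gamma v\bm z)$. The boost to the hadronic frame is along $-\bm n$ with velocity $(1-r)/(1+r)$, and it gives $\bm\ell=\cos\psi\,\bm n+\sin\psi\,\bm e$. In the CM frame the hadrons move along $(\sin\chi,0,\cos\chi)$.

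Integrate first over the $\tau^+$ decay. The weight $1$ gives $\omega$. The rest-frame energy and momentum of the tag give $\bar k\omega$ and $\kappa\,\mathsf C\bm W$. After the boost along $-\bm z$, the CM quantities are thus replaced according to
\begin{equation}
\varepsilon\to W_z,\qquad k_x\to\kappa C_TW_x,\qquad k_y\to\kappa C_TW_y,\qquad k_z\to\gamma(\kappa C_LW_z-v\bar k\omega).
\label{rule}
\end{equation}

Next average over the orientation of the hadrons, in which phase space is uniform. Only scalar terms survive in a scalar moment, only vector terms in a vector moment, and only $T$ in (\ref{m3}). A term $\bm p\cdot\bm X$ in the rate contributes $(\bm p\cdot\bm q)\bm X/3$ to the moment of a vector $\bm q$, and likewise for $\bm A$ and $\bm Y$. Applied to (\ref{om}), this gives (\ref{m1}) and (\ref{m2}). Applied to $W_z=-\cos\theta\,\bm n\cdot\bm W-\sin\theta\,\bm e\cdot\bm W$, it gives (\ref{m4}) and (\ref{m5}). There $\bm Y$ drops out because $\bm e\times\bm n=\bm y$ is orthogonal to $\bm\ell$.

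For (\ref{m3}), the average of $\bm n\cdot T\bm n$ around $\bm\ell$ is $P_2(\cos\psi)\,\bm\ell\cdot T\bm\ell$. The average of $\ell_i\ell_j\,\bm\ell\cdot T\bm\ell$ over the sphere is $2T_{ij}/15$.

For (\ref{m6}), put $\bm f=\bm y\times\bm\ell=\sin\psi\,\bm n-\cos\psi\,\bm e$. Then $\bm\ell\times\bm k=k_f\,\bm y-k_y\,\bm f$. Components transverse to $\bm\ell$ are the same in the CM frame. In that frame $\bm\ell$ corresponds to $-(\sin\chi,0,\cos\chi)$, so $k_f=-\cos\chi\,k_x+\sin\chi\,k_z$.

Now apply (\ref{rule}). In $k_f$ the vectors multiplying $\bm X$ and $\bm A$ lie in the $xz$ plane, and in $k_y$ they lie along $\bm y$. They are orthogonal to $\bm y$ and $\bm f$ respectively, and contribute nothing. By (\ref{wt}), the vectors multiplying $\bm Y$ in $W_x$, $W_y$, $W_z$ are $2\sqrt r$ times
\[
\bm x\times\bm n=\cos\theta\,\bm y,\qquad \bm y\times\bm n=-\bm e,\qquad \bm z\times\bm n=-\sin\theta\,\bm y .
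\]
Since $-\bm e\cdot\bm f=\cos\psi$, the three terms add up to (\ref{m6}).

For $\theta<\pi/2$ the numbers $\cos\theta$, $\cos\psi$ and $\cos\chi$ are positive. Hence (\ref{m6}) gives $\bm Y$, and (\ref{m1}) with (\ref{m4}) gives $Z$ and $g$. Equation (\ref{m3}) gives $T$. The system (\ref{m2}), (\ref{m5}) for $\bm X$ and $\bm A$ has determinant
\[
-\tfrac49\cos\psi\,\big[2r\cos\theta\cos\psi+(1+r)\sqrt r\sin\theta\sin\psi\big]\neq0 . \qedhere
\]
\end{proof}

Equations (\ref{m1})--(\ref{m5}) correspond to the moments of \cite{km}, with $\varepsilon$ supplying a longitudinal polarization. Equation (\ref{m6}) completes the set. For three mesons the components of $\bm Y$ are, up to normalization, the functions $W_{SC}$, $W_{SE}$ and $W_{SG}$ that could not be measured directly in \cite{cleo}. For $K\pi$ it gives $\im(F_VF_S^*)$ with its sign. Its coefficient does not vanish at high energy, because $\gamma\sin\chi$ has a nonzero limit.

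\section{Untagged events and positivity of the hadronic tensor}

Without a tag, the moments (\ref{m1})--(\ref{m3}) give the nine functions (\ref{nine}). By (\ref{om}) nothing more can be measured, even with a known $\tau$ direction. Call a Hermitian matrix $D$ \emph{invisible} if its nine functions vanish. In the notation (\ref{dec}) this means
\[
Z=-(1+2r)t,\quad g=t,\quad T=0,\quad \bm A=\bm u,\quad \bm X=-r\bm u,\quad \bm Y=\bm w,
\]
with real $t$, $\bm u$, $\bm w$. Below, $\bm A$ and $\bm Y$ always belong to the current $J$.

\begin{theorem}\label{untag}
Fix $\xi$, and let $J$ have $\bm A\ne0$.

(a) If $\Theta<1+2r$, there is a positive matrix $\Lambda$ with kernel $\mathbb CJ$ such that $\tr(\Lambda D)=0$ for all invisible $D$. Consequently $JJ^\dagger$ is the only positive matrix with its nine functions.

(b) If $\Theta>1+2r$, other positive matrices have the same nine functions.

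(c) If $JK^\dagger+KJ^\dagger$ is invisible, then $K=i\lambda J$ with real $\lambda$.
\end{theorem}

\begin{proof}
For $\phi=(\phi_0,\bm p+i\bm q)$ with real $\phi_0$, $\bm p$, $\bm q$, and for invisible $D$,
\begin{equation}
\phi^\dagger D\phi=t\,\big[|\bm p|^2+|\bm q|^2-(1+2r)\phi_0^2\big]+2\bm u\cdot(\bm p\times\bm q-r\phi_0\bm p)+2\phi_0\,\bm w\cdot\bm q .
\label{form}
\end{equation}
The vectors $\bm\alpha$ in (\ref{theta}) are exactly the real vectors with $\bm\alpha\cdot\bm J=S$ and $\bm\alpha\cdot\bm A>0$. To check this, choose the phase of $J$ so that $S$ is real and $\bm Y=S\im\bm J$. For such an $\bm\alpha$, and with $\hat{\bm A}=\bm A/|\bm A|$, put
\[
\phi_1=(-1,\bm\alpha),\qquad
\phi_2=\sqrt{\frac r{\bm\alpha\cdot\bm A}}\;(0,\bm\alpha\times\bm J^*),\qquad
\phi_3=(0,\hat{\bm A}).
\]
All three are orthogonal to $J$. The identity $(\bm\alpha\times\re\bm J)\times(\bm\alpha\times\im\bm J)=(\bm\alpha\cdot\bm A)\bm\alpha$ shows that $\phi_2$ has $\bm p\times\bm q=-r\bm\alpha\neq0$. So $\phi_2$ is not a multiple of the real vector $\phi_3$, and the three vectors are independent. By (\ref{form}),
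\begin{equation}
\tr\big[(\phi_1\phi_1^\dagger+\phi_2\phi_2^\dagger+s\,\phi_3\phi_3^\dagger)D\big]=t\,(\Theta_{\bm\alpha}+s-1-2r).
\label{cert}
\end{equation}

(a) Choose $\bm\alpha$ with $s=1+2r-\Theta_{\bm\alpha}>0$, and let $\Lambda$ be the matrix in round brackets in (\ref{cert}). If $H'$ is positive and $H'-JJ^\dagger$ is invisible, then $\tr(\Lambda H')=0$. Hence $H'$ is a multiple of $JJ^\dagger$, and (\ref{m1}) fixes the factor to be one.

(b) We assume uniqueness and show that $\Theta\le1+2r$. No invisible $D$ is positive definite on $J^\perp$, since otherwise $JJ^\dagger+\eta D$ would be positive for small $\eta>0$. The restrictions of invisible matrices to $J^\perp$ thus form a subspace that misses the open cone of positive definite forms. The separation theorem gives a positive $\Lambda\ne0$ with $\Lambda J=0$ and $\tr(\Lambda D)=0$ for all invisible $D$.

If $\Lambda_{00}=0$, the coefficient of $t$ in $\tr(\Lambda D)$ is $\tr\Lambda>0$, which is impossible. So we may take $\Lambda_{00}=1$. One Cholesky step gives $\Lambda=\phi\phi^\dagger+\Lambda'$, where $\phi_0=-1$ and $\Lambda'$ is positive and purely spatial. Both terms annihilate $J$. The coefficient of $\bm w$ shows that $\phi=(-1,\bm\alpha)$ is real, and so $\bm\alpha\cdot\bm J=S$.

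Decompose $\Lambda'$ into terms of rank one. The coefficient of $\bm u$ gives $\sum\bm p\times\bm q=-r\bm\alpha$ for their vectors. Each of these vectors has the form $\mu\,\hat{\bm A}\times\bm J^*+\mu'\hat{\bm A}$, for which $\hat{\bm A}\cdot(\bm p\times\bm q)=-|\mu|^2|\bm A|$. Therefore $\bm\alpha\cdot\bm A\ge0$.

If $\bm\alpha\cdot\bm A=0$, all $\mu$ vanish. Then $\bm\alpha=0$, $S=0$ and $\Theta=0$. Otherwise $\Lambda'-\phi_2\phi_2^\dagger$ is real, because its imaginary part is determined by the difference of the two values of $\sum\bm p\times\bm q$. It annihilates $\re\bm J$ and $\im\bm J$, so it equals $s\,\phi_3\phi_3^\dagger$. Positivity of $\Lambda'$ and independence of $\phi_2,\phi_3$ give $s\ge0$. Now (\ref{cert}) gives $\Theta_{\bm\alpha}\le1+2r$.

(c) Put $D=JK^\dagger+KJ^\dagger$ and take axis 3 along $\bm A$. Then $J_3=0$, and the complex numbers $J_1,J_2$ are independent over the reals. From $D_{33}=0$ we get $t=0$. From $\re D_{3i}=\re(K_3J_i^*)=0$ for $i=1,2$ we get $K_3=0$. The whole third row of $D$ now vanishes. Its entries $D_{31}$, $D_{32}$ and $D_{30}$ give $\bm u=0$.

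The spatial part of $D$ is therefore zero, which means $\bm K=i\lambda\bm J$ with real $\lambda$. Finally $\re D_{i0}=\re[J_i(K_0-i\lambda S)^*]=0$ for $i=1,2$, so $K_0=i\lambda S$.
\end{proof}

A simple bound follows by taking $x=\sigma\equiv|\bm Y|/|\bm A|$ in (\ref{theta}), or $x\to0$ if $\sigma=0$:
\[
\Theta\le2\sigma^2+2r\sigma\,\frac{|\bm J|^2}{|\bm A|},\qquad \sigma\le\frac{|S||\bm J|}{|\bm A|}.
\]
Theorem \ref{main} needs $\Theta<1+2r$ at only one point. This suits the three-pion channel, where $S$ is suppressed by $m_\pi^2$ and the interference of the two $\rho$ bands produces $\bm A\neq0$. For two mesons $\bm A=0$, and a tag is needed to distinguish $J$ from $J^*$.

\section{Rigid currents and stability of the fit}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\Phi_J(K)=K\wedge J$. This maps $V$ into the finite-dimensional space spanned by the functions $J_a\wedge J_b$, and its matrix is linear in $c$. Its rank is at most $d-1$, with equality exactly when $J$ is rigid. The non-rigid currents are thus the common zeros of the minors of order $d-1$. It suffices to find one rigid current.

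Take a $J$ for which the rank $p$ of $\Phi_J$ is largest. Not all currents are parallel, so $p\ge1$. Let $J'\in\ker\Phi_J$. A standard argument for linear spaces of matrices \cite{flanders} shows that
\begin{equation}
\Phi_K(J')\in\Phi_J(V)\qquad\text{for all }K\in V.
\label{fl}
\end{equation}
Indeed, choose $K_1,\dots,K_p$ with independent images under $\Phi_J$. If (\ref{fl}) failed, the vectors $\Phi_{J+\eta K}(K_i)$ and $\Phi_{J+\eta K}(J')/\eta=\Phi_K(J')$ would be independent for small $\eta\ne0$. The rank would then exceed $p$.

On the dense open part of $U$ where $J\ne0$, write $J'=fJ$ with a scalar function $f$. Then $\Phi_K(J')=-f\,\Phi_J(K)$. By (\ref{fl}), multiplication by $f$ maps the nonzero finite-dimensional space $\Phi_J(V)$ into itself. It has an eigenvector, so $(f-\lambda)\Psi=0$ for a constant $\lambda$ and a function $\Psi\not\equiv0$. Thus $J'=\lambda J$ on an open set, and by analyticity on all of $U$. Hence $J$ is rigid.
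\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We use the method of dual certificates \cite{phaselift,jh}. In the case of sixteen functions, let $U'$ be the part of $U$ where $J\ne0$. In the case of nine, let $U'$ be the part where $\bm A\ne0$ and $\Theta<1+2r$. This set is open, because $\Theta$ is an infimum of continuous functions. By analyticity, a current of $V$ parallel to $J$ on $U'$ is parallel to it on $U$. Since $V$ has finite dimension, there are finitely many points $\xi_i\in U'$ such that only the multiples of $J$ are parallel to $J$ at all of them.

Let $E_i$ be the $4\times d$ matrix with columns $J_a(\xi_i)$. For Hermitian $\delta$, let $M(\delta)$ be the list of the sixteen, or nine, functions of all the matrices $E_i\delta E_i^\dagger$. Put $\delta=\rho-cc^\dagger$ and $\Delta=\|\nu-\nu^*\|$. The bins resolve these functions, which are continuous on $U$. So $M$ vanishes on all variations that leave $\nu$ unchanged, and $M(\delta)$ is a linear function of $\nu-\nu^*$. Hence $\|M(\delta)\|\le C_1\Delta$.

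In the case of sixteen functions, let $\Lambda_i$ be the projector on $J(\xi_i)^\perp$; this is in substance the certificate of \cite{jh}. In the case of nine, take $\Lambda_i$ from Theorem \ref{untag}(a). The matrix
\[
\Omega=\sum_iE_i^\dagger\Lambda_iE_i
\]
is positive, its kernel is $\mathbb Cc$, and $\tr(\Omega\delta)$ is a linear function of $M(\delta)$.

Let $\Pi$ project on $c^\perp$. The matrix $\delta_\perp=\Pi\delta\Pi=\Pi\rho\Pi$ is positive. With $\lambda_+$ the least eigenvalue of $\Omega$ on $c^\perp$,
\[
\lambda_+\tr\delta_\perp\le\tr(\Omega\delta_\perp)=\tr(\Omega\delta).
\]
Therefore $\|\delta_\perp\|\le C_2\Delta$.

The remainder $\delta-\delta_\perp$ has the form $ch^\dagger+hc^\dagger$. We claim that $M$ is injective on such matrices. Suppose that $M(ch^\dagger+hc^\dagger)=0$, and put $K=\sum h_aJ_a$. At each $\xi_i$ the matrix $JK^\dagger+KJ^\dagger$ is zero in the first case and invisible in the second. Hence $K(\xi_i)=i\lambda_iJ(\xi_i)$ with real $\lambda_i$, directly or by Theorem \ref{untag}(c). By the choice of the points, $h=i\lambda c$ with real $\lambda$, and so $ch^\dagger+hc^\dagger=0$. It follows that
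\[
\|\delta-\delta_\perp\|\le C_3\|M(\delta)-M(\delta_\perp)\|\le C_4\Delta .
\]
Adding the two bounds gives (\ref{lip}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Apply $\ln x\le x-1$ to $x=(\mathcal L\nu_b/N_b)^{1/2}$ and to $x=N_b/\mathcal L\nu_b$. This gives
\[
\sum_b\big(\sqrt{\mathcal L\nu_b}-\sqrt{N_b}\big)^2\le F(\nu)\le\sum_b\frac{(N_b-\mathcal L\nu_b)^2}{\mathcal L\nu_b}.
\]
By the upper bound, the mean of $F(\nu^*)$ is at most $B$. Since $F(\hat\nu)\le F(\nu^*)$, the lower bound and the triangle inequality give
\[
\sum_b\big(\sqrt{\hat\nu_b}-\sqrt{\nu_b^*}\big)^2\le 4F(\nu^*)/\mathcal L .
\]
By Markov's inequality, $\|\hat\nu-\nu^*\|=O(\mathcal L^{-1/2})$ in probability. Now use (\ref{lip}).
\end{proof}

An example shows how much is due to positivity. For $\pi^-\pi^-\pi^+$ in a narrow interval of $Q^2$, take $S=0$ and
\[
\bm J=R(s_1)R(s_2)\,\big[P(s_1,s_2)(\bm q_1-\bm q_3)+P(s_2,s_1)(\bm q_2-\bm q_3)\big].
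\]
Here $\bm q_i$ are the pion momenta, $s_{1,2}$ are the Dalitz variables, $R$ is a fixed resonance propagator, and $P$ is any complex polynomial of degree at most 8. The matrix $\rho$ has $45^2=2025$ real parameters. The tensor $H$ depends on four real polynomials of degree at most 16, that is, on at most 612 combinations of them. Linear inversion is impossible, yet (\ref{lip}) holds for almost every $P$.

More generally, a transverse model ($S=0$) whose currents are not all parallel needs no tag for almost every $c$. At a point where two currents are independent, either one of them has $\bm A\neq0$, or both can be made real and their combination $K+iK'$ has $\bm A\ne0$. So $\bm A\ne0$ and $\Theta=0$ there for almost every $c$.

The exception in Theorem \ref{main}(a) cannot be removed. For two pions with only a vector form factor $F_V$, all currents are parallel and only $|F_V|^2$ is observable. Theorem \ref{tag} still fixes $H$, and with it the generator.

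\section{Detector response and systematic uncertainties}

It remains to show that bins can resolve the structure functions when the channels contaminate each other.

\begin{lemma}\label{det}
In the setting of Section 3, suppose that momenta are measured exactly and that the efficiency for complete reconstruction is nowhere zero. Let wrongly reconstructed events enter channels with fewer particles, in an arbitrary way. Then a sufficiently fine finite binning resolves the sixteen functions in all channels. If selection and binning use only the decay products of one $\tau$, it resolves the nine functions (\ref{nine}).
\end{lemma}

\begin{proof}
Take a variation that changes no unbinned distribution. The channels of highest multiplicity receive no cross-feed, so their true distributions are unchanged. By Theorem \ref{tag}, their sixteen, or nine, functions are unchanged. These functions determine what they feed into other channels, so that is unchanged as well. Downward induction on the multiplicity covers all channels.

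Now take nested binnings that generate all measurable sets. The variations that leave their bins unchanged form a decreasing sequence of finite-dimensional spaces. Its intersection consists of the variations just considered, and it is reached after finitely many steps.
\end{proof}

A variation that leaves the sixteen functions unchanged cannot change any bin, for any detector. The same is true of the nine functions in an analysis of one unpolarized $\tau$. Resolving these functions in all channels therefore means that the linear map from the matrices $\rho$ to the bins has the largest rank possible. Rank cannot fall under a small perturbation. So the conclusion of Lemma \ref{det} survives sufficiently small smearing, misidentification, acceptance holes and radiative effects linear in $H$. For an actual detector the rank has to be checked on the matrices $L_b$, which can be done before any data are used.

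Inequality (\ref{lip}) also answers the concern of \cite{was} about systematic errors in a one-step fit. Suppose that the histograms differ from $\nu^*$ by $\eta$ in norm, because of an imperfect background, simulation or basis. A least-squares version of the convex fit has a residual of at most $\eta$, so $\|\hat\nu-\nu^*\|\le2\eta$. The fitted matrix is then within $2C\eta$ of $cc^\dagger$. A small error in one channel cannot move the fit of a block satisfying Theorem \ref{main}(b) to a distant solution.

\section{Summary and future possibilities}

The weights of \cite{was} lead to a convex fit of all hadronic channels at once. With bins that resolve the structure functions, its solution is unique and stable for almost every current in any linear analytic model whose currents are not all parallel. The hadronic tensor of every channel, including those outside the 88\% covered in \cite{was}, follows without a model from the moments (\ref{m1})--(\ref{m6}). Neither beam polarization nor the $\tau$ direction is needed. For untagged data with $\bm A\neq0$, the boundary of pointwise uniqueness is $\Theta=1+2r$.

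Several things are not done here. No fitted currents are supplied, and the method has not been implemented. The constant $C$ depends on the model, the current and the detector, and it may be large close to a non-rigid current. Resonance masses and widths must be fixed in the basis or absorbed by enlarging it. The coefficients in Theorem \ref{tag} are those of the Born approximation. Events in which both $\tau$ leptons decay through unknown currents are bilinear in the matrices $\rho$, and enter only as a known background.

The natural next step is to compute the matrices $L_b$ for the three- and four-pion channels together, since the latter is a main background in \cite{belle}. Their ranks and singular values would show how large a basis the Belle and Belle II samples can support.

\end{document}
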